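\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nielsen equivalence]{A short proof of the Lustig--Moriah theorem\\
on Nielsen equivalence in Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of Lustig and Moriah which
classifies the standard generating systems of a Fuchsian group up to Nielsen
equivalence. The proof evaluates one determinant at one explicit representation
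in $SL_2(\C)$, and exponents $\gamma_i=2$ need no separate treatment.

It also yields a stronger statement. In genus $0$, three characteristic exponents
$\gamma_i\geq 3$ suffice, in place of five or seven. In positive genus no
condition on the exponents is needed.
\end{abstract}

\maketitle

\section{Introduction}

A cocompact Fuchsian group without reflections has a presentation
\begin{equation}\label{general}
\langle s_1,\dots,s_\ell,d_1,\dots,d_q \mid
s_1^{\gamma_1},\dots,s_\ell^{\gamma_\ell},\; s_1s_2\cdots s_\ell W\rangle .
\end{equation}
The \emph{characteristic exponents} $\gamma_i\geq 2$ are the orders of the cone
points of the quotient orbifold. The word $W$ equals
$[d_1,d_2]\cdots[d_{q-1},d_q]$ if this orbifold is orientable, and
$d_1^2\cdots d_q^2$ if it is not.

The main case is that of genus $0$, and we postpone the others to
Section~\ref{sec:general}. Until then we let
\begin{equation}\label{Fuchs}
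G=\langle s_1,\dots,s_\ell \mid
s_1^{\gamma_1},\dots,s_\ell^{\gamma_\ell},\; s_1s_2\cdots s_\ell\rangle ,
\end{equation}
with all $\gamma_i\geq 2$, and we write $m$ for the number of indices $i$ with
$\gamma_i\geq 3$. By the last relation, any one of the $s_i$ is redundant as a
generator.

\begin{defn}\label{standard}
Choose an index $j$, and for each $i\neq j$ an integer $u_i$ coprime to
$\gamma_i$. The $(\ell-1)$-tuple $\cU=(s_i^{u_i})_{i\neq j}$ is called a
\emph{standard generating system} of $G$. For the omitted index we put $u_j=1$.
\end{defn}

We prove the following.

\begin{thm}\label{main}
Let $G$ be as in \eqref{Fuchs}, with $m\geq 3$. Two standard generating systems
$\cU=(s_i^{u_i})_{i\neq j}$ and $\cV=(s_i^{v_i})_{i\neq k}$, where $u_j=v_k=1$,
are Nielsen equivalent if and only if
\begin{equation}\label{congruence}
u_i\equiv\pm v_i \pmod{\gamma_i}\qquad\text{for all } i=1,\dots,\ell .
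\end{equation}
\end{thm}

\begin{rem}
(1) Lustig and Moriah \cite[Theorem 1.2]{LM3} proved this for $m\geq 5$ if the
number of exponents $\gamma_i=2$ is even, and for $m\geq 7$ if it is odd. They
extend it to a class of ``non-exceptional'' groups, all of which have $m\geq 4$.
Theorem~\ref{main} contains both statements, and Theorem~\ref{main+} below contains
their results for the groups \eqref{general}.

\smallskip\noindent
(2) By results of Rosenberger, quoted in \cite[Section 1]{LM3} and not used here,
every minimal generating system of $G$ is Nielsen equivalent to a standard one
when $\ell\geq 4$ and $m\geq 3$. Theorem~\ref{main} thus completes the
classification of minimal generating systems in this whole range.

\smallskip\noindent
(3) We make no claim about genus $0$ with $m\leq 2$; see Remark~\ref{limit}.
\end{rem}

Much of the interest in these questions comes from Seifert fibered spaces, whose
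Heegaard splittings can often be told apart by the Nielsen classes they induce in
the group of the base orbifold \cite{LM1}. The method of distinguishing Nielsen
classes by determinants of Fox derivatives was developed by Lustig and Moriah in
\cite{L,LM1,LM2}, and \cite{LM3} extended it to Fuchsian groups with exponents
$\gamma_i=2$. Dutra \cite{D} and Dutra--Weidmann \cite{DW} study arbitrary
generating tuples by folding techniques. Their uniqueness theorem concerns
non-standard tuples, and \cite{DW} leaves the standard ones to future work.

The proof in \cite{LM3} obtains representations in $SL_2(\C)$ by lifting Fuchsian
representations of auxiliary groups, which accounts for the exceptional cases. It
then recovers the $u_i$ one at a time, either by a case analysis in the group ring
of a cyclic group or by an appeal to \cite[Lemma 1.9]{LM1}.

Our invariant (Section~\ref{sec:prelim}) is the determinant of Lustig and Moriah,
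written in terms of cocycles. What shortens the proof is the choice of
representation. As soon as $m\geq3$, the eigenvalues of all the $s_i$ can be
prescribed independently (Section~\ref{sec:reps}). For this we adjust a trace by
means of a parameter in a triangular matrix, a device familiar from work on
generalized triangle groups \cite{BMS,FHR}. We then prescribe the eigenvalues so
that $\cU$ minimizes every factor of the determinant at once, and the theorem
becomes the equality case of an obvious inequality (Section~\ref{sec:proof}). The
proof uses only linear algebra and quotes no result from the literature.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ may be any group. We fix a homomorphism
$\rho\colon G\to SL_2(\C)$ and an integer $r\geq1$. We write $I$ for the
$2\times2$ identity matrix and $\M$ for the vector space of complex
$2\times 2r$ matrices.

\subsection{Cocycles}
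The following rule is the product rule of Fox derivatives \cite{Fox}, evaluated
at $\rho$.

\begin{defn}
A \emph{cocycle} is a map $f\colon G\to\M$ such that
\begin{equation}\label{cocycle}
f(xy)=f(x)+\rho(x)f(y)\qquad\text{for all } x,y\in G .
\end{equation}
Given $f$, we assign to each $r$-tuple $\cX=(x_1,\dots,x_r)$ in $G$ the
$2r\times 2r$ determinant
\[
\Delta(\cX)=\det\begin{bmatrix} f(x_1)\\ \vdots\\ f(x_r)\end{bmatrix}.
\]
\end{defn}

From \eqref{cocycle} we get $f(1)=0$ and $f(x^{-1})=-\rho(x)^{-1}f(x)$. Applying
\eqref{cocycle} to both sides of $x\cdot x^u=x^u\cdot x$ gives, for every integer $u$,
\begin{equation}\label{power}
\bigl(I-\rho(x)\bigr)f(x^u)=\bigl(I-\rho(x)^u\bigr)f(x).
\end{equation}

\subsection{Nielsen equivalence}

\begin{defn}
Two $r$-tuples in $G$ are \emph{Nielsen equivalent} if one is obtained from the
other by finitely many of the following operations:
\begin{enumerate}
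\item interchange two entries;
\item replace an entry $x_i$ by $x_i^{-1}$;
\item replace an entry $x_i$ by $x_ix_h$ or by $x_hx_i$, where $h\neq i$.
\end{enumerate}
\end{defn}

By combining (2) and (3), one can multiply an entry on either side by any element
of the subgroup generated by the other entries.

\begin{lem}\label{invariance}
For any cocycle $f$, Nielsen equivalent $r$-tuples have the same value of $\Delta$.
\end{lem}

\begin{proof}
Operation (1) interchanges two pairs of rows, which is an even permutation.
Operation (2) multiplies the block $f(x_i)$ on the left by $-\rho(x_i)^{-1}$.
Operation (3) replaces this block by $f(x_i)+\rho(x_i)f(x_h)$ or by
$\rho(x_h)f(x_i)+f(x_h)$. Adding combinations of other rows does not change a
determinant, and the $2\times2$ matrices $-\rho(x_i)^{-1}$ and $\rho(x_h)$ have
determinant $1$.
\end{proof}

\section{Cyclic-faithful representations}\label{sec:reps}

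We return to the group \eqref{Fuchs} and put $r=\ell-1$. For $\zeta\neq0$ let
$M(\zeta)$ be the diagonal matrix with entries $\zeta,\zeta^{-1}$. Following
\cite{LM3}, we call $\rho\colon G\to SL_2(\C)$ \emph{cyclic-faithful} if each
$\rho(s_i)$ is conjugate to $M(\zeta_i)$ for some primitive $\gamma_i$-th root of
unity $\zeta_i$.

\begin{prop}\label{reps}
Assume $m\geq3$, and for each $i$ let $\zeta_i$ be any primitive $\gamma_i$-th root
of unity. Then there is a representation $\rho\colon G\to SL_2(\C)$ such that
$\rho(s_i)$ is conjugate to $M(\zeta_i)$ for all $i$.
\end{prop}

\begin{proof}
Pick indices $a<b<c$ with $\gamma_a,\gamma_b,\gamma_c\geq3$. For a parameter
$z\in\C$ put
\[
A_a=\begin{bmatrix}\zeta_a&1\\0&\zeta_a^{-1}\end{bmatrix},\qquad
A_b=\begin{bmatrix}\zeta_b&0\\z&\zeta_b^{-1}\end{bmatrix},\qquad
A_i=M(\zeta_i)\quad\text{for } i\notin\{a,b,c\},
\]
and define $A_c\in SL_2(\C)$ by the equation $A_1A_2\cdots A_\ell=I$. Then
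\[
A_c^{-1}=(A_{c+1}\cdots A_\ell\,A_1\cdots A_a)\,(A_{a+1}\cdots A_{c-1})
=\begin{bmatrix}\lambda&\beta\\0&\lambda^{-1}\end{bmatrix}
\begin{bmatrix}\mu&0\\ \delta z&\mu^{-1}\end{bmatrix},
\]
where $\lambda,\mu,\beta,\delta$ are non-zero and independent of $z$, because all
factors other than $A_a$ and $A_b$ are diagonal. Hence
\[
\tr A_c=\tr A_c^{-1}=\lambda\mu+(\lambda\mu)^{-1}+\beta\delta z ,
\]
and we can choose $z$ so that $\tr A_c=\zeta_c+\zeta_c^{-1}$.

For $i\in\{a,b,c\}$ the matrix $A_i$ now has the eigenvalues $\zeta_i$ and
$\zeta_i^{-1}$, which are distinct since $\gamma_i\geq3$. So every $A_i$ is
conjugate to $M(\zeta_i)$. In particular $A_i^{\gamma_i}=I$ for all $i$, and
$s_i\mapsto A_i$ defines the representation.
\end{proof}

\begin{lem}\label{existence}
For every cyclic-faithful $\rho$ there is a cocycle $f$ with
$\Delta(s_1,\dots,s_{\ell-1})=1$.
\end{lem}

\begin{proof}
Cut the $2r\times2r$ identity matrix into its consecutive pairs of rows
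$E_1,\dots,E_r\in\M$. Define affine bijections of $\M$ by
\[
\alpha_i(X)=\rho(s_i)X+E_i\quad(i<\ell),\qquad
\alpha_\ell=(\alpha_1\circ\dots\circ\alpha_{\ell-1})^{-1}.
\]
Since $\rho(s_1\cdots s_{\ell-1})^{-1}=\rho(s_\ell)$, we also have
$\alpha_\ell(X)=\rho(s_\ell)X+E_\ell$ for some $E_\ell\in\M$. For every $i\leq\ell$,
\[
\alpha_i^{\gamma_i}(X)=\rho(s_i)^{\gamma_i}X+
\bigl(I+\rho(s_i)+\dots+\rho(s_i)^{\gamma_i-1}\bigr)E_i=X,
\]
because $\rho(s_i)^{\gamma_i}=I$ and $I-\rho(s_i)$ is invertible, so that the sum
in brackets vanishes.

Thus $s_i\mapsto\alpha_i$ defines an action of $G$ on $\M$, in which $x\in G$ acts
by a map of the form $X\mapsto\rho(x)X+f(x)$. Composing two such maps gives
\eqref{cocycle}, and $f(s_i)=E_i$ gives $\Delta(s_1,\dots,s_{\ell-1})=1$.
\end{proof}

\begin{rem}\label{limit}
The hypothesis $m\geq3$ is used only in Proposition~\ref{reps}, and there it is
needed. A cyclic-faithful representation sends each $s_i$ with $\gamma_i=2$ to
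$-I$. If $m=2$, the images of the two other generators are therefore inverse to
each other up to sign, and their eigenvalues cannot be chosen independently.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of the ``if'' direction]
Assume \eqref{congruence}. If $j=k$, then $\cV$ arises from $\cU$ by inverting some
entries. If $j\neq k$, then $u_k\equiv\pm1 \pmod{\gamma_k}$ and
$v_j\equiv\pm1\pmod{\gamma_j}$. After inverting and reordering entries, $\cU$ and
$\cV$ therefore differ in a single entry, which is $s_k$ in $\cU$ and $s_j$ in
$\cV$. Their common entries generate the subgroup
$H=\langle s_i : i\neq j,k\rangle$, and the relation $s_1\cdots s_\ell=1$ shows that
$s_j\in Hs_k^{-1}H$. So Nielsen operations turn the entry $s_k$ into $s_j$.
\end{proof}

For the converse we compute $\Delta$ on standard generating systems.

\begin{lem}\label{formula}
Let $\rho$ be cyclic-faithful, with $\rho(s_i)$ conjugate to $M(\zeta_i)$, and let
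$f$ be as in Lemma~\ref{existence}. Then every standard generating system
$\cU=(s_i^{u_i})_{i\neq j}$ satisfies
\[
\Delta(\cU)=\prod_{i=1}^{\ell}\frac{|1-\zeta_i^{u_i}|^2}{|1-\zeta_i|^2}\,.
\]
\end{lem}

\begin{proof}
By the ``if'' direction, $\cS_j=(s_i)_{i\neq j}$ is Nielsen equivalent to
$(s_1,\dots,s_{\ell-1})$. Hence $\Delta(\cS_j)=1$ by Lemma~\ref{invariance}. By
\eqref{power}, passing from $\cS_j$ to $\cU$ multiplies each block $f(s_i)$ on the
left by the matrix $(I-\rho(s_i))^{-1}(I-\rho(s_i)^{u_i})$, whose determinant is
\[
\frac{(1-\zeta_i^{u_i})(1-\zeta_i^{-u_i})}{(1-\zeta_i)(1-\zeta_i^{-1})}
=\frac{|1-\zeta_i^{u_i}|^2}{|1-\zeta_i|^2}\,.
\]
This gives the factors with $i\neq j$. The factor with $i=j$ equals $1$, since
$u_j=1$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction]
As $u_i$ is coprime to $\gamma_i$, there is a primitive $\gamma_i$-th root of unity
$\zeta_i$ with
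\[
\zeta_i^{u_i}=\exp\bigl(2\pi\sqrt{-1}/\gamma_i\bigr).
\]
Among the $\gamma_i$-th roots of unity other than $1$, those nearest to $1$ are then
precisely $\zeta_i^{\pm u_i}$. Since $\zeta_i^{v_i}\neq1$, it follows that
\begin{equation}\label{inequality}
0<|1-\zeta_i^{u_i}|\leq|1-\zeta_i^{v_i}|,
\end{equation}
with equality on the right only if $v_i\equiv\pm u_i\pmod{\gamma_i}$.

Take $\rho$ from Proposition~\ref{reps} for these $\zeta_i$, and $f$ from
Lemma~\ref{existence}. If $\cU$ and $\cV$ are Nielsen equivalent, then
$\Delta(\cU)=\Delta(\cV)$ by Lemma~\ref{invariance}, and Lemma~\ref{formula} gives
\[
\prod_{i=1}^{\ell}|1-\zeta_i^{u_i}|=\prod_{i=1}^{\ell}|1-\zeta_i^{v_i}| .
\]
So equality holds in \eqref{inequality} for every $i$, which proves
\eqref{congruence}.
\end{proof}

\section{Generalizations}\label{sec:general}

Now let $G$ have the presentation \eqref{general}, where $\ell\geq 1$ and $W$ is any
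word in $d_1,\dots,d_q$. For $\cU$ and $\cV$ as in Theorem~\ref{main}, let $\cU^*$
and $\cV^*$ be the generating systems of $G$ obtained by appending
$d_1,\dots,d_q$. The next result contains Corollary~8.1 and Theorem~8.2 of
\cite{LM3}.

\begin{thm}\label{main+}
Assume that one of the following holds:
\begin{enumerate}
\item $m\geq3$;
\item $q\geq1$ and $W=d_1^2\cdots d_q^2$;
\item $q\geq2$ is even and $W=[d_1,d_2]\cdots[d_{q-1},d_q]$.
\end{enumerate}
Then $\cU^*$ and $\cV^*$ are Nielsen equivalent if and only if \eqref{congruence}
holds.
\end{thm}

\begin{proof}
We first check the conclusion of Proposition~\ref{reps}. In case (1), send every
$d_h$ to $I$ and apply that proposition. In cases (2) and (3), put
$\rho(s_i)=M(\zeta_i)$ for all $i$, and $\rho(d_1)=M(\xi)$ with
$\xi^2=(\zeta_1\cdots\zeta_\ell)^{-1}$. In case (3) also put
$\rho(d_2)=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Send the
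remaining $d_h$ to $I$. With the convention $[x,y]=xyx^{-1}y^{-1}$, both cases give
$\rho(W)=M(\xi^2)$, so all relations of $G$ hold.

Next put $r=\ell-1+q$. In the proof of Lemma~\ref{existence}, use the $r$ row blocks
of the identity matrix as translation parts for
$s_1,\dots,s_{\ell-1},d_1,\dots,d_q$, and define $\alpha_\ell$ by the relation
$s_1\cdots s_\ell W=1$. The relations $\alpha_i^{\gamma_i}=\mathrm{id}$ hold for the
same reason as before. We obtain a cocycle with
$\Delta(s_1,\dots,s_{\ell-1},d_1,\dots,d_q)=1$.

Section~\ref{sec:proof} now applies unchanged, with $d_1,\dots,d_q$ appended to
every tuple and added to the generators of $H$.
\end{proof}

\end{document}
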